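\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\title{Heavy Neutrino-Antineutrino Oscillations\\ to All Orders in the Standard Model Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The formulae in use for heavy neutrino-antineutrino oscillations are based on tree-level masses and mixings. In the minimal linear seesaw they predict that the oscillation frequency $\Delta m$ equals the light neutrino mass splitting $\Delta m_\nu$. We derive the oscillation amplitudes of a pseudo-Dirac pair at leading order in the active-sterile mixing, but to all orders in the Standard Model (SM) couplings and in the ratio of lepton number violating to conserving mixing. The SM enters the time dependence through one function per flavour, which obeys a dispersion relation. In the minimal linear seesaw with massless charged leptons, $\Delta m/\Delta m_\nu$ is shown to be independent of the mass ordering, the phases and the mixing. For a heavy neutrino mass $\Lambda\ll m_W$, its deviation from one is $\Lambda^2/v^2$ times a linear function of $\ln\Lambda$ at every loop order. At one loop we obtain the ratio in closed form for any $\Lambda$. If the linear seesaw texture holds at $10^{16}$~GeV, the frequency is lowered by $0.06\%$ at $\Lambda=7$~GeV and by $3\%$ at $50$~GeV. If lepton number is broken softly through a second Higgs doublet, the shift is finite and fixed by the mass of that doublet. We also find a term that is absent from the next-to-leading order formula of Antusch and Rosskopp and is required by conservation of probability.
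\end{abstract}

\section{Introduction}

In low scale seesaw models, a slightly broken lepton number-like symmetry keeps the light neutrinos light and arranges the heavy ones in nearly degenerate pairs. If such a pair is long-lived, the rates of its lepton number conserving (LNC) and violating (LNV) decays oscillate with the proper time. The oscillation formulae were first obtained by quantum mechanical arguments \cite{Cvetic,Anamiati}. It was then shown that the pattern could be resolved at a collider \cite{ACF}.

Antusch and Rosskopp \cite{AR} derived the oscillations in quantum field theory (QFT), using the external wave packets reviewed in \cite{Beuthe}. For the minimal linear seesaw they gave the leading order (LO) and next-to-leading order (NLO) terms in the ratio $\theta'/\theta$ of the LNV and LNC mixings. Their derivation uses tree-level masses and vertices and a propagator that is diagonal in the tree-level mass basis. Later work added collider simulations \cite{AHR1,AHR2} and a study of decoherence \cite{AHR3}. Spin correlations are treated in \cite{Tastet}. Most recently, the tree-level NLO analysis has been extended to the general symmetry protected seesaw scenario (SPSS) \cite{Hajer}.

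The sharpest prediction of these studies is the tree-level relation
\begin{equation}
\Delta m=\Delta m_\nu \label{tree}
\end{equation}
of the minimal linear seesaw. Here $\Delta m$ is the splitting of the heavy pair and $\Delta m_\nu$ that of the two massive light neutrinos. The relation fixes benchmark oscillation lengths \cite{ACF,AR,AHR1} and has been proposed as a collider test of the mass ordering \cite{Batra,Bharadwaj}. Both sides are of second order in the neutrino Yukawa couplings, and so are the self-energies that correct them. Loop corrections to \eqref{tree} are therefore not suppressed by the small mixing.

The closest earlier work on these corrections concerns leptogenesis in the $\nu$MSM. Shaposhnikov \cite{Shap} and Roy and Shaposhnikov \cite{RS} noted that part of them is absorbed in the physical $\Delta m_\nu$. They quote the remainder as $\mathcal O(\Delta m_\nu\Lambda^2/16\pi^2v^2)$, with $\Lambda$ the heavy neutrino mass, and Ref.~\cite{RS} studies the running of the splitting. It refers to \cite{Roy} for a calculation of radiative corrections. We have not compared our expressions with \cite{Roy}, and we claim no priority for the one-loop heavy neutrino self-energy as such. The one-loop light neutrino masses are known \cite{Pil92,GL}.

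Our aim is to replace the tree-level input of \cite{AR} by expressions valid to all orders in the SM couplings. We borrow three ideas:
\begin{itemize}
\item resummed mixing propagators, from resonant CP violation \cite{Pil97,BLP,Racker};
\item the reduction to SM correlators at second order in the Yukawa couplings, from the theory of sterile neutrino production \cite{ALS};
\item a dispersion relation between width and mass differences, from $D^0$ mixing \cite{Falk}.
\end{itemize}
The results are the amplitudes \eqref{amps}, the all-order statements \eqref{universal} and \eqref{smallmass} on the frequency, the closed form \eqref{oneloop} with its finite two-doublet value \eqref{Qchi}, and the completed NLO formula \eqref{NLOv}. Section 2 derives the amplitudes. Section 3 applies them to the linear seesaw, section 4 contains the explicit expansions, and section 5 concludes.

\section{QFT Formalism with Dressed Propagators}

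We add two left-handed Weyl singlets $n_1,n_2$ to the SM, with the spinor conventions of \cite{DHM}:
\begin{equation}
\mathcal L=\mathcal L_{\rm SM}+i\bar n_i\bar\sigma\!\cdot\!\partial\, n_i-\Big(\tfrac12M_{ij}n_in_j+Y_{\alpha i}\,n_iO_\alpha+\text{H.c.}\Big),\qquad O_\alpha=\tilde\phi^\dagger L_\alpha ,
\end{equation}
\begin{equation}
M=\begin{pmatrix}\mu'&\Lambda\\ \Lambda&\mu\end{pmatrix},\qquad Y=(y,\,y'),\qquad \Lambda>0 .
\end{equation}
The parameters are renormalised in the $\overline{\rm MS}$ scheme at a scale $Q$. The model expanded in \cite{AR} has $\mu=\mu'=0$.

The SM conserves each lepton flavour. Hence $\langle O_\alpha O_\beta\rangle=0$, and the only two-point function of the gauge invariant operator $O_\alpha$ is
\begin{equation}
\int d^4x\,e^{ipx}\langle T\,O_\alpha(x)\bar O_\beta(0)\rangle_{\rm SM}=i\delta_{\alpha\beta}\,p\!\cdot\!\sigma\,F_\alpha(s),\qquad F_\alpha(s)=\frac{v_\alpha^2}{s}f_\alpha(s),\qquad f_\alpha(0)=1,
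\end{equation}
with $s=p^2$. The constant $v_\alpha^2$ is the exact residue of the massless neutrino pole. At tree level $v_\alpha=v/\sqrt2$, with $v\simeq246$~GeV, and $f_\alpha=1$. We define
\begin{equation}
\theta_\alpha=\frac{v_\alpha y_\alpha}{\Lambda},\qquad \theta'_\alpha=\frac{v_\alpha y'_\alpha}{\Lambda},\qquad f_\alpha=1+d_\alpha-i\kappa_\alpha ,
\end{equation}
with $d_\alpha$ and $\kappa_\alpha$ real. Our only expansion parameter in this section is
\begin{equation}
\eta=|y|^2+|y'|^2+|\theta|^2+|\theta'|^2+(|\mu|+|\mu'|)/\Lambda .
\end{equation}

By the optical theorem, $\sqrt s\,\kappa_\alpha(s)$ is the width of a Dirac heavy neutrino of mass $\sqrt s$ per unit $|\theta_\alpha|^2$. Below the $W$ mass, neutrinos and singlets have no renormalisable interactions. They decay through four-fermion and dipole operators, whose amplitudes are proportional to $\theta G_F$. Dimensional analysis then gives
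\begin{equation}
\kappa_\alpha(s)=\mathcal O(s^2/v^4)\qquad (s\ll m_W^2). \label{kappalow}
\end{equation}
Here and below, $\mathcal O$ symbols may hide powers of logarithms. At large $s$ one has $\kappa_\alpha=\mathcal O(s/v^2)$, so the K\"all\'en-Lehmann representation of $F_\alpha$ needs one subtraction. By \eqref{kappalow} it can be made at $s=0$ after removing the pole:
\begin{equation}
f_\alpha(s)=1+c_\alpha(Q)\,s+\frac{s^2}{\pi}\int_0^\infty\frac{ds'}{s'^2}\,\frac{\kappa_\alpha(s')}{s-s'+i0}. \label{disp}
\end{equation}
The real constant $c_\alpha$ belongs to the kinetic counterterm of the singlets and carries all the $Q$ dependence.

\medskip
At second order in $Y$, the SM changes the quadratic action of the singlets only by replacing the kinetic term with $\bar n\,\bar\sigma\!\cdot\!p\,K\,n$, where
\begin{equation}
K=1-k,\qquad k_{ij}(s)=\sum_\alpha Y^*_{\alpha i}F_\alpha(s)Y_{\alpha j}.
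\end{equation}
The sign follows from the case $O=m\nu$ with a free field $\nu$, where eliminating $\nu$ gives $K=1-|Ym|^2/s$. The equations of motion are $\bar\sigma\!\cdot\!p\,Kn=M^\dagger\bar n$ and $\sigma\!\cdot\!p\,K^T\bar n=Mn$. Solving them with sources gives $\langle n\bar n\rangle=ip\!\cdot\!\sigma\,C$, $\langle nn\rangle=iD$ and $\langle\bar n\bar n\rangle=i\bar D$, with
\begin{equation}
C=\big[sK-M^\dagger(K^T)^{-1}M\big]^{-1},\qquad D=CM^\dagger(K^T)^{-1},\qquad \bar D=(K^T)^{-1}MC . \label{props}
\end{equation}
Near the resonance, $w=(s-\Lambda^2)/2\Lambda$ is of order $\eta\Lambda$. To first order in $\eta$,
\begin{equation}
C^{-1}=s-M^\dagger M-\Lambda^2\big(k+\sigma_xk^T\sigma_x\big)=2\Lambda\,(w-H),\qquad D=\Lambda C\sigma_x,\qquad \bar D=\Lambda\sigma_xC . \label{near}
\end{equation}
The matrix $\sigma_xk^T\sigma_x$ is $k$ with its diagonal entries exchanged. Therefore
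\begin{equation}
H_{11}=H_{22}=\delta M-\tfrac i2\Gamma,\qquad H_{12}=M_{12}-\tfrac i2\Gamma_{12},\qquad H_{21}=M_{12}^*-\tfrac i2\Gamma_{12}^* ,
\end{equation}
where $\delta M$ is a common mass shift and
\begin{equation}
\begin{aligned}
M_{12}&=\tfrac12(\mu+\mu'^*)+\Lambda\sum_\alpha(1+d_\alpha)\,\theta^*_\alpha\theta'_\alpha ,\\
\Gamma_{12}&=2\Lambda\sum_\alpha\kappa_\alpha\,\theta^*_\alpha\theta'_\alpha ,\qquad\qquad
\Gamma=\Lambda\sum_\alpha\kappa_\alpha\big(|\theta_\alpha|^2+|\theta'_\alpha|^2\big).
\end{aligned}\label{H}
\end{equation}
From now on $d_\alpha$ and $\kappa_\alpha$ are evaluated at $s=\Lambda^2$.

\medskip
To pass to the time dependence we use the following result of the external wave packet formalism \cite{Beuthe,AR}. Let the propagator between the two vertices be a sum of nearly degenerate poles $R_j/(s-m_j^2+im_j\Gamma_j)$, and let the coherence and localisation conditions of \cite{AR} hold. Then the rate at reconstructed proper time $\tau$ is proportional to $|\sum_jR_je^{-im_j\tau-\Gamma_j\tau/2}|^2$.

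The amplitude is linear in the residues, which need not be orthogonal projectors. So $(w-H)^{-1}$ is replaced by
\begin{equation}
e^{-iH\tau}=e^{-iH_{11}\tau}\,u,\qquad u=\begin{pmatrix}\cos\omega\tau&H_{12}S\\H_{21}S&\cos\omega\tau\end{pmatrix},\qquad S=-i\,\frac{\sin\omega\tau}{\omega},
\end{equation}
\begin{equation}
2\omega=2\sqrt{H_{12}H_{21}}=\Delta m-\tfrac i2\Delta\Gamma .
\end{equation}
The case of coinciding poles follows by continuity.

A heavy neutrino produced with $\ell_\alpha^+$ enters through the vertex $Y_{\alpha i}n_iO_\alpha$. It decays into $\ell^-_\beta$ through $Y^*_{\beta j}\bar n_j\bar O_\beta$, and into $\ell^+_\beta$ through $Y_{\beta j}n_jO_\beta$. At each vertex the rest of the diagram is a SM matrix element of $O$, which is common to both singlets. With the $3\times2$ matrix $\Theta=(\theta,\theta')$, the LNC amplitude is thus $\Theta u\Theta^\dagger$. The two LNV amplitudes are $\Theta u\sigma_x\Theta^T$ and $\Theta^*\sigma_xu\Theta^\dagger$. Labelling them by the charges of the prompt and the displaced lepton, we find
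\begin{equation}
\boxed{\begin{aligned}
A^{+-}_{\alpha\beta}=A^{-+}_{\beta\alpha}&=(\theta_\alpha\theta_\beta^*+\theta'_\alpha\theta'^*_\beta)\cos\omega\tau+(\theta_\alpha\theta'^*_\beta H_{12}+\theta'_\alpha\theta^*_\beta H_{21})\,S,\\
A^{++}_{\alpha\beta}&=(\theta_\alpha\theta'_\beta+\theta'_\alpha\theta_\beta)\cos\omega\tau+(\theta_\alpha\theta_\beta H_{12}+\theta'_\alpha\theta'_\beta H_{21})\,S,\\
A^{--}_{\alpha\beta}&=(\theta_\alpha\theta'_\beta+\theta'_\alpha\theta_\beta)^*\cos\omega\tau+(\theta^*_\alpha\theta^*_\beta H_{21}+\theta'^*_\alpha\theta'^*_\beta H_{12})\,S .
\end{aligned}}\label{amps}
\end{equation}
Neither the SM couplings nor $\theta'/\theta$ have been expanded.

The spinor factors of the LNC and LNV propagators are $p\!\cdot\!\sigma$ and $\Lambda$. They multiply \eqref{amps} by time-independent functions of the momenta, which contain the full spin correlation. After the decay phase space integration, the decay side is proportional to $p\!\cdot\!\bar\sigma$. Since $(p\!\cdot\!\sigma)(p\!\cdot\!\bar\sigma)(p\!\cdot\!\sigma)=\Lambda^2\,p\!\cdot\!\sigma$, the two factors then coincide. The event distribution is
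\begin{equation}
\frac{dN^{ab}_{\alpha\beta}}{d\tau}=\mathcal N^a_\alpha\,\Lambda\kappa_\beta\,B^b_\beta\;e^{-\Gamma\tau}\,|A^{ab}_{\alpha\beta}(\tau)|^2 . \label{rate}
\end{equation}
Here $\mathcal N^a_\alpha$ is the number of heavy neutrinos produced per unit squared mixing, and $B^b_\beta$ is the fraction of $\kappa_\beta$ due to the selected final states.

No normalisation condition has to be imposed. Let $\psi$ be row $\alpha$ of $\Theta e^{-iH\tau}$. Eq.~\eqref{H} gives
\[
i(H-H^\dagger)=\Lambda\sum_\beta\kappa_\beta\big(\Theta_\beta^\dagger\Theta_\beta+\sigma_x\Theta_\beta^T\Theta_\beta^*\sigma_x\big),
\]
with $\Theta_\beta$ the rows of $\Theta$. Integrating $-d|\psi|^2/d\tau=\psi\, i(H-H^\dagger)\psi^\dagger$, when both eigenstates decay, yields
\begin{equation}
\sum_\beta\Lambda\kappa_\beta\int_0^\infty d\tau\,e^{-\Gamma\tau}\big(|A^{+-}_{\alpha\beta}|^2+|A^{++}_{\alpha\beta}|^2\big)=|\theta_\alpha|^2+|\theta'_\alpha|^2 . \label{unit}
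\end{equation}
Every heavy neutrino that is produced decays exactly once.

\subsection{Conditions of Validity}

The terms dropped from $C^{-1}$ in \eqref{near} are $\mathcal O(\eta^2\Lambda^2)$, provided $\Lambda$ is not within $\mathcal O(\eta\Lambda)$ of a threshold. The splitting can be much smaller than this, so a finer estimate is needed.

Assign lepton numbers $-1,+1,+1$ to $n_1,n_2,L$. At any order, a contribution to $K_{12}$, $K_{21}$ or a diagonal entry of the dressed mass matrix must contain $\mu$, $\mu'$, or both $y$ and $y'$. In mass units it is therefore proportional to
\[
\epsilon=|\mu|+|\mu'|+\Lambda|\theta||\theta'| .
\]
Without these entries, $C^{-1}$ is diagonal. Its elements are $sK_{11}K_{22}-\mathcal M\bar{\mathcal M}$ divided by $K_{22}$ and by $K_{11}$, where $\mathcal M,\bar{\mathcal M}$ are the dressed Dirac masses. They have a common zero to all orders, and only a product of two LNV entries can separate the zeros.

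Higher orders in $\eta$ thus change $H_{12}$, $H_{21}$ and $H_{11}-H_{22}$ by $\mathcal O(\eta\epsilon)$, uniformly in $\theta'/\theta$. They change the coefficients in \eqref{amps} by relative amounts $\mathcal O(\eta)$, apart from an additive term $\mathcal O(|\theta|^2\epsilon/\Lambda)$ in the LNV amplitudes.

Two assumptions are taken over from \cite{AR} and are not improved here. The wave packet observability conditions must hold, and soft photon exchange between the two displaced vertices is omitted. ``All orders'' always refers to SM perturbation theory.

\section{Linear Seesaw with Radiative Corrections}

Since $c_\alpha$ depends on $Q$ and $M_{12}$ does not, $\mu$ and $\mu'$ cannot vanish at all scales. We define the minimal linear seesaw by
\begin{equation}
\mu(Q_0)=\mu'(Q_0)=0
\end{equation}
and evaluate $f_\alpha$ at $Q=Q_0$.

To compare with $\Delta m_\nu$ we need the light masses at the same order. The $\Delta L=2$ two-point function has two insertions of $nO$, joined by the propagator $i\Lambda\sigma_x/(k^2-\Lambda^2)$. It multiplies the SM four-point function $\langle\nu_\alpha\nu_\beta\,OO\rangle$, in which the operators must carry the flavours $\alpha$ and $\beta$. The disconnected part has $k=0$ and gives exactly $v_\alpha v_\beta$, by the definition of $v_\alpha$. The connected part is integrated over $k$. After Wick rotation,
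\begin{equation}
m_{\alpha\beta}=-\Lambda\,(\theta_\alpha\theta'_\beta+\theta'_\alpha\theta_\beta)(1-\delta_{\alpha\beta}),\qquad
\delta_{\alpha\beta}=\frac{\Lambda^2}{16\pi^2v^2}\int_0^\infty dk^2\,\frac{W_{\alpha\beta}(k^2)}{k^2+\Lambda^2}. \label{light}
\end{equation}
The dimensionless function $W_{\alpha\beta}$ is proportional to $k^2$ times the connected, amputated four-point function. It is a pure SM quantity and does not depend on $\Lambda$.

\subsection{Universality of the Frequency}

For massless charged leptons the SM has a $U(3)$ lepton flavour symmetry. Then $v_\alpha$ and $f_\alpha=f$ do not depend on the flavour. The four-point function has two flavour structures, $\delta_{\alpha\gamma}\delta_{\beta\rho}$ and $\delta_{\alpha\rho}\delta_{\beta\gamma}$. Both act in the same way on the symmetric matrix $yy'^T+y'y^T$, so $\delta_{\alpha\beta}=\delta$ as well.

The nonzero singular values of $\theta\theta'^T+\theta'\theta^T$ are $|\theta||\theta'|\pm|\theta^\dagger\theta'|$. Hence $\Delta m_\nu=2\Lambda|\theta^\dagger\theta'|(1-\delta)$. On the heavy side, \eqref{H} gives $H_{12}=\Lambda f\,\theta^\dagger\theta'$ and $H_{21}=\Lambda f\,(\theta^\dagger\theta')^*$. The mixings cancel in the ratio:
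\begin{equation}
\boxed{\;\Delta m-\tfrac i2\Delta\Gamma=\Delta m_\nu\,\frac{f(\Lambda^2;Q_0)}{1-\delta(\Lambda)}\;}\label{universal}
\end{equation}
To all orders in the SM couplings, the ratio depends on $\Lambda$ and $Q_0$ alone. It is the same for both mass orderings, all phases and every value of $\theta'/\theta$. The residues $v_\alpha$, which receive ordinary electroweak and top quark corrections, have dropped out.

\subsection{Heavy Neutrinos Below the $W$ Mass}

For $\Lambda\ll m_W$ the dependence on $\Lambda$ can be determined at every order. Inserting \eqref{kappalow} into \eqref{disp} gives
\begin{equation}
f_\alpha(\Lambda^2)=1+c_\alpha\Lambda^2+\mathcal O(\Lambda^4/v^4). \label{fsmall}
\end{equation}

For $\delta$ we need the two limits of $W$. At large $k$, the product $OO$ can be expanded in local operators. The lowest gauge invariant operator with $\Delta L=2$ is the dimension five Weinberg operator, with coefficient $\mathcal O(1/k^4)$. Hence $W=\mathcal O(v^2/k^2)$, and the integral in \eqref{light} converges.

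At small $k$, each $O$ acts as $v_\alpha\nu_\alpha$ up to operators of higher dimension. The leading connected diagram has two neutrino propagators and one four-neutrino vertex of order $G_F$. This vertex involves only neutral fields, so photon and gluon loops cannot dress it with logarithms of $k$. Any other diagram needs a second weak vertex or a higher operator in $O$, and is suppressed by $k^2/v^2$. Therefore
\begin{equation}
W_{\alpha\beta}(k^2)=W_{\alpha\beta}(0)+\mathcal O(k^2/v^2),
\end{equation}
with $W_{\alpha\beta}(0)$ finite and proportional to the low-energy four-neutrino coupling.

Now write $W=W(0)\,m_Z^2/(k^2+m_Z^2)+R(k^2)$, so that $R=\mathcal O(k^2/v^2)$ at small $k$. The first term integrates to $W(0)\,\ell(\Lambda^2/m_Z^2)$, where
\begin{equation}
\ell(z)=\frac{\ln z}{z-1}.
\end{equation}
The second gives the constant $r=\int dk^2R/k^2$, minus $\Lambda^2\int dk^2R/[k^2(k^2+\Lambda^2)]=\mathcal O(\Lambda^2/v^2)$. Thus
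\begin{equation}
\delta_{\alpha\beta}=\frac{\Lambda^2}{16\pi^2v^2}\Big[W_{\alpha\beta}(0)\ln\frac{m_Z^2}{\Lambda^2}+r_{\alpha\beta}\Big]+\mathcal O(\Lambda^4/v^4). \label{dsmall}
\end{equation}
Together with \eqref{universal} and \eqref{fsmall}, this yields
\begin{equation}
\boxed{\;\frac{\Delta m}{\Delta m_\nu}=1-\frac{\Lambda^2}{8\pi^2v^2}\Big[A\ln\frac{\Lambda^2}{m_Z^2}+B\Big]+\mathcal O\Big(\frac{\Lambda^4}{v^4}\Big)\;}\label{smallmass}
\end{equation}
with $\Lambda$-independent constants $A=W(0)/2$ and $B=-8\pi^2v^2c-r/2$.

Eqs.~\eqref{fsmall} and \eqref{dsmall} also hold for massive charged leptons. Both splittings are smooth in $f_\alpha$ and $\delta_{\alpha\beta}$ when the two light masses are distinct and nonzero. So \eqref{smallmass} remains valid, with $A$ and $B$ then depending on the flavour composition.

The order of magnitude quoted in \cite{Shap,RS} therefore persists at every loop order. No correction of order $\alpha_W$ or $y_t^2$ appears without the factor $\Lambda^2/v^2$, and no higher power of $\ln\Lambda$ appears at order $\Lambda^2/v^2$. Light hadrons and leptons enter the dispersive integral only at order $G_F^2$. Unlike in kaon or $D^0$ mixing, long-distance effects on the frequency are negligible.

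\section{Approximations of the Oscillation Formula}

\subsection{The Frequency at One Loop}

Let $z_B=\Lambda^2/m_B^2$ for $B=W,Z,h$, and define
\begin{equation}
g(z)=\frac32-\frac1z-\Big(1-\frac1z\Big)^2\ln(1-z-i0),\qquad G(z)=\Big(1+\frac2z\Big)g(z),\qquad \bar m^4=m_W^2m_Zm_h .
\end{equation}
For massless charged leptons, appendix A gives
\begin{align}
f&=1-\frac{\Lambda^2}{8\pi^2v^2}\Big[\ln\frac{Q_0^2}{\bar m^2}+\frac12+\frac{2G(z_W)+G(z_Z)+g(z_h)}{4}\Big],\label{f1}\\
\delta&=\frac{\Lambda^2}{16\pi^2v^2}\big[3\ell(z_Z)+\ell(z_h)\big].\label{d1}
\end{align}
Eq.~\eqref{d1} is the known result \cite{Pil92,GL}. Inserting both into \eqref{universal}, we obtain for any $\Lambda$
\begin{equation}
\boxed{\begin{aligned}
\frac{\Delta m}{\Delta m_\nu}&=1-\frac{\Lambda^2}{8\pi^2v^2}\Big[\ln\frac{Q_0^2}{\bar m^2}+b(\Lambda)\Big],\\
b(\Lambda)&=\frac12+\frac14\,{\rm Re}\big[2G(z_W)+G(z_Z)+g(z_h)\big]-\frac{3\ell(z_Z)+\ell(z_h)}{2}.
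\end{aligned}}\label{oneloop}
\end{equation}
Since $g(z)=z/3+\mathcal O(z^2)$, the constants in \eqref{smallmass} are
\begin{equation}
A=2,\qquad B=\ln\frac{Q_0^2}{\bar m^2}+1-\frac12\ln\frac{m_h^2}{m_Z^2}.
\end{equation}

Charged lepton masses enter at this order only through the $W$ loop, where they are suppressed by $m_\tau^2/m_W^2$. Their effect on the ratio can be enhanced by $|\theta||\theta'|/|\theta^\dagger\theta'|$, which is about $130$ for inverted ordering. The resulting change of $b$ is of order $0.1$ or less.

\begin{table}[h]
\centering
\begin{tabular}{|c|ccccc|}
\hline
$\Lambda$ [GeV]&7&14&30&50&70\\
\hline
$b(\Lambda)$&$-9.64$&$-6.96$&$-4.20$&$-2.50$&$-1.40$\\
$Q_0=10^3$ GeV&$+5.0\cdot10^{-5}$&$+9.0\cdot10^{-5}$&$-1.0\cdot10^{-4}$&$-1.2\cdot10^{-3}$&$-3.4\cdot10^{-3}$\\
$Q_0=10^{16}$ GeV&$-5.6\cdot10^{-4}$&$-2.4\cdot10^{-3}$&$-1.1\cdot10^{-2}$&$-3.2\cdot10^{-2}$&$-6.5\cdot10^{-2}$\\
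\hline
\end{tabular}
\caption{The function $b$ and the shift $\Delta m/\Delta m_\nu-1$ from the fixed-order formula \eqref{oneloop}. The inputs are $m_W=80.4$, $m_Z=91.2$, $m_h=125.2$ and $v=246.2$, in GeV, so that $\bar m=92.7$~GeV.}
\label{tab}
\end{table}

Table \ref{tab} shows the size of the shift. At the mass $\Lambda=7$~GeV of \cite{AR}, the two choices of $Q_0$ move the phase by $3\cdot10^{-4}$ and $4\cdot10^{-3}$ per period. The tree-level NLO terms are of order $|\theta'|/|\theta|\simeq0.05\,{\rm eV}/(\Lambda|\theta|^2)$, which is $7\cdot10^{-7}$ for $|\theta|^2=10^{-5}$. The loop shift is then by far the larger correction to the LO formula.

For larger masses the tree-level relation can fail completely. With $Q_0=10^{16}$~GeV, eq.~\eqref{oneloop} passes through zero near $\Lambda=270$~GeV.

The LO probabilities $(1\pm\cos\Delta m\tau)/2$ carry Fisher information $\tau^2$ on $\Delta m$. An ideal experiment with $N$ events therefore reaches $\sigma(\Delta m)=\Gamma/\sqrt{2N}$. For the benchmark $\Lambda=14$~GeV, $\Gamma=13.8\,\mu$eV of \cite{AHR2}, with $\Delta m=0.75$~meV and $N=100$, this is a relative error of $1.3\cdot10^{-3}$. It is comparable to the shift at large $Q_0$. An actual test would also need $\Delta m_\nu$ and the proper time scale at this precision.

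\subsection{The Scale $Q_0$}

The $Q$ independence of $M_{12}$, together with \eqref{f1}, requires
\begin{equation}
16\pi^2\,\frac{d(\mu+\mu'^*)}{d\ln Q}=4\Lambda\,y^\dagger y' .
\end{equation}
This agrees with the known renormalisation group equation \cite{AKLR,RS}. Integrating it sums the leading logarithms. In \eqref{oneloop} one replaces
\begin{equation}
\ln\frac{Q_0^2}{\bar m^2}\;\to\;\int_{\bar m^2}^{Q_0^2}\frac{dQ^2}{Q^2}\,\xi(Q),\qquad 16\pi^2\frac{d\ln\xi}{d\ln Q}=6y_t^2-\frac92g_2^2-\frac32g_1^2,\qquad\xi(\bar m)=1,
\end{equation}
where $g_1$ is the hypercharge coupling. Table \ref{tab} corresponds to $\xi=1$.

In a model that explains the texture, $Q_0$ is calculable. Consider the model of \cite{Batra,Bharadwaj}. There $n_1$ couples to $\phi$ with strength $y_\phi$, and $n_2$ couples with strength $y_\chi$ to a second doublet $\chi$ that carries lepton number. Lepton number is broken only by a mass term $\chi^\dagger\phi$. This has dimension two, so it requires no counterterm for $\mu$ or $\mu'$.

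Let $\beta$ be the angle that diagonalises the doublet masses, and let the heavy doublet have mass $m_\chi\gg v,\Lambda$. The couplings to $(n_1,n_2)$ are
\[
\text{light doublet: }(y,y')=(y_\phi\cos\beta,\;y_\chi\sin\beta),\qquad \text{heavy doublet: }(-y_\phi\sin\beta,\;y_\chi\cos\beta).
\]
The heavy doublet therefore enters $k_{12}$ with the coefficient $-y^\dagger y'$. Eq.~\eqref{scalar}, applied to a full doublet of mass $m_\chi$, gives
\begin{equation}
k_{12}=y^\dagger y'\Big[F(s)+\frac1{16\pi^2}\Big(\ln\frac{Q^2}{m_\chi^2}+\frac12\Big)\Big].
\end{equation}
The $Q$ dependence cancels against that of $F$.

The remaining renormalisable effects of the heavy doublet only redefine $\Lambda$, $y$, $y'$ and the SM parameters. Operators of higher dimension change the loop term at relative order $v^2/m_\chi^2$. Hence \eqref{oneloop} holds with
\begin{equation}
Q_0=e^{-1/4}\,m_\chi . \label{Qchi}
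\end{equation}
In this model the oscillation frequency is a finite function of $\Delta m_\nu$, $\Lambda$ and $m_\chi$.

\subsection{Expansion in the Lepton Number Violating Mixing}

We return to general $\mu,\mu'$ and lepton masses. We expand \eqref{amps} to first order in $\theta'/\theta$ at fixed $M_{12}$, assuming $|\Gamma_{12}|\ll|M_{12}|$. Following the notation of \cite{AR}, let
\begin{equation}
2\Phi=\arg M_{12},\qquad I_\alpha={\rm Im}\big(\theta_\alpha^*\theta'_\alpha e^{-2i\Phi}\big),\qquad X=\Lambda\sum_\gamma\kappa_\gamma I_\gamma .
\end{equation}
To this order $\Delta m=2|M_{12}|$ and $|H_{12}/\omega|^2=1+4X/\Delta m$. The width difference enters the squared amplitudes only at second order. We find
\begin{align}
2|A^{+-}_{\alpha\beta}|^2&=|\theta_\alpha|^2|\theta_\beta|^2(1+\cos\Delta m\tau)-2\big(I_\beta|\theta_\alpha|^2-I_\alpha|\theta_\beta|^2\big)\sin\Delta m\tau,\label{NLOc}\\
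2|A^{++}_{\alpha\beta}|^2&=|\theta_\alpha|^2|\theta_\beta|^2\Big(1+\frac{4X}{\Delta m}\Big)(1-\cos\Delta m\tau)-2\big(I_\beta|\theta_\alpha|^2+I_\alpha|\theta_\beta|^2\big)\sin\Delta m\tau.\label{NLOv}
\end{align}
The charge conjugate rates follow from $I\to-I$.

For $X=0$ these are, up to normalisation, the NLO formulae of \cite{AR}. The term with $X$ is of the same order in $\theta'/\theta$, and comes from the part of the width matrix that is not diagonal in the mass basis. It vanishes in the linear seesaw if all flavours have the same $f_\alpha$. At $\Lambda=7$~GeV the tau mass makes $\kappa_\tau$ differ from $\kappa_e$, and for generic $\mu,\mu'$ the term is present even with massless leptons.

The term is needed for \eqref{unit}. In that sum, the sine terms contribute
\[
-2|\theta_\alpha|^2X\,\frac{\Delta m}{\Gamma^2+\Delta m^2},
\]
and the new term contributes exactly the opposite amount. Such cancellations are familiar from leptogenesis \cite{RCV,Racker}.

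The term is small in absolute size, like all NLO terms at large mixing. It nevertheless changes the time-integrated CP asymmetry at its leading order. For equal SM production and decay factors,
\begin{equation}
\frac{N^{++}_{\alpha\beta}-N^{--}_{\alpha\beta}}{N^{++}_{\alpha\beta}+N^{--}_{\alpha\beta}}=\frac{2\Gamma}{\Delta m}\Big[\frac{2X}{\Gamma}-\frac{I_\alpha}{|\theta_\alpha|^2}-\frac{I_\beta}{|\theta_\beta|^2}\Big].
\end{equation}
If the heavy pair couples to a single flavour, the bracket vanishes. A diagonal propagator would predict a nonzero asymmetry in that case.

Finally, Ref.~\cite{AR} observed numerically that LNV at zero distance appears beyond NLO. In the linear seesaw, eqs.~\eqref{amps} and \eqref{light} give its amplitude as $A^{++}_{\alpha\beta}(0)=-m_{\alpha\beta}/[\Lambda(1-\delta_{\alpha\beta})]$.

\section{Summary and Conclusions}

We have extended the QFT description of heavy neutrino-antineutrino oscillations to all orders in the SM couplings and in $\theta'/\theta$. The most general result is \eqref{amps} with the Hamiltonian \eqref{H}. Its SM input is the heavy neutrino width as a function of the mass, together with one subtraction constant per flavour. The tree-level formulae of \cite{AR} are recovered as a limit, and their NLO term is completed in \eqref{NLOv}.

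In the minimal linear seesaw, the relation $\Delta m=\Delta m_\nu$ is replaced by \eqref{universal}. Below the $W$ mass the correction has the form \eqref{smallmass} at every loop order, and \eqref{oneloop} gives it at one loop for any mass. Among the examples considered it stays below one per mille at 7~GeV and reaches several per cent at 50--70~GeV. The distinction between the two mass orderings by the oscillation length is therefore safe for long-lived heavy neutrinos.

A precise measurement of the frequency would contain further information. Within the linear seesaw it would determine the scale at which the texture holds, and in the two-doublet model the mass of the second doublet. The complete two-loop values of $A$ and $B$ remain to be computed.

\appendix
\section{Formulas for the One-Loop Functions}

We use Feynman gauge, $\overline{\rm MS}$ subtraction and massless leptons. Up to irrelevant signs,
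\[
O=(v+h+iG^0)\,\nu/\sqrt2-G^+\ell .
\]
All diagrams involve the integral
\begin{equation}
J(s,m)=2\int_0^1dx\,x\ln\frac{Q^2}{xm^2-x(1-x)s-i0}=\ln\frac{Q^2}{m^2}+\frac12+g\Big(\frac s{m^2}\Big).
\end{equation}

A loop of one real scalar and one lepton gives
\begin{equation}
\int\frac{d^dk}{(2\pi)^d}\,\frac{ik\!\cdot\!\sigma}{k^2}\,\frac{i}{(p-k)^2-m^2}\;\to\;ip\!\cdot\!\sigma\Big(-\frac{J(s,m)}{32\pi^2}\Big).
\end{equation}
The fields $h$, $G^0$ and $G^+$ have weights $\frac12$, $\frac12$ and $1$, so they contribute
\begin{equation}
F_{\rm scalar}=-\frac1{64\pi^2}\big[J(s,m_h)+J(s,m_Z)+2J(s,m_W)\big]. \label{scalar}
\end{equation}

A vector boson with coupling $g_V$ multiplies the neutrino kinetic term by $1+g_V^2[J(s,m_V)-1]/16\pi^2$. The couplings are $g_W^2=2m_W^2/v^2$ and $g_Z^2=m_Z^2/v^2$. The $v\nu$ part of $O$ therefore contributes
\begin{equation}
F_{\rm pole}=\frac{v^2}{2s}\Big[1-\sum_{V=W,Z}\frac{g_V^2}{16\pi^2}\big(J(s,m_V)-1\big)\Big].
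\end{equation}

No one-loop diagram connects the two parts of $O$. Massless leptons do not couple to the scalars, and the gauge fixing removes Goldstone-vector mixing. Tadpoles and SM counterterms only rescale the pole. They are absorbed in $v_\alpha^2$, together with the value of the last bracket at $s=0$. Dividing by this residue leaves
\begin{equation}
f(s)=1+\frac{2s}{v^2}F_{\rm scalar}-\frac{2m_W^2\,g(s/m_W^2)+m_Z^2\,g(s/m_Z^2)}{16\pi^2v^2},
\end{equation}
which is \eqref{f1}.

This result can be checked independently. With $x_B=m_B^2/s$, and each term present above its threshold, its imaginary part is
\begin{equation}
\kappa=\frac{s}{32\pi v^2}\Big[2(1-x_W)^2(1+2x_W)+(1-x_Z)^2(1+2x_Z)+(1-x_h)^2\Big].
\end{equation}
This reproduces the known widths into $W\ell$, $Z\nu$ and $h\nu$ \cite{Pil92}. For $|s|\to\infty$ one finds $F\to-[\ln(-Q^2/s)+2]/16\pi^2$, the massless doublet loop of the unbroken theory. By \eqref{disp}, these two gauge independent properties and $f(0)=1$ determine $f$ uniquely. Below the $W$ mass, $\kappa$ starts at two loops and is given by the three-body widths.

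For the light neutrinos we use the result of \cite{Pil92,GL}. In a basis with diagonal singlet masses $M_i$ and Dirac mass matrix $m_D$, it reads
\begin{equation}
m_{\alpha\beta}=-\sum_i\frac{(m_D)_{\alpha i}(m_D)_{\beta i}}{M_i}\Big\{1-\frac{M_i^2}{16\pi^2v^2}\Big[3\ell\Big(\frac{M_i^2}{m_Z^2}\Big)+\ell\Big(\frac{M_i^2}{m_h^2}\Big)\Big]\Big\}.
\end{equation}
The corrections to $m_D$ itself are contained in $v_\alpha$. Setting $M_1=M_2=\Lambda$ gives \eqref{d1}. In the notation of \eqref{light},
\begin{equation}
W(k^2)=\frac{3m_Z^2}{k^2+m_Z^2}+\frac{m_h^2}{k^2+m_h^2},\qquad W(0)=4,\qquad r=\ln\frac{m_h^2}{m_Z^2}.
\end{equation}

\end{document}
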